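# Stability of simple heteroclinic networks: an exact index formula in ℝ⁴ and undecidability in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro and Lohse determined the signs of the network stability indices of two simple heteroclinic networks in ℝ⁴, in certain parameter regions. We compute the exact indices of all four networks of types B and C, for all eigenvalues outside finitely many algebraic hypersurfaces. This yields a terminating test for predominant asymptotic stability. The proof applies to any C² vector field with the relevant symmetry and needs no linearisation. We also show that no finite system of polynomial inequalities can replace the test, and that in a fixed higher dimension no algorithm decides stability.

## 1. Setting and previous results

Let $f$ be a $C^2$ vector field on $\mathbb R^n$ commuting with the reflections $x_k\mapsto -x_k$, either for all $k$ or for all $k\ge2$. For these $k$ write $f_k=x_kg_k$, where $g_k\in C^1$. We identify mirror images and take $x_k\geq0$.

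A *network* $X$ is a finite, strongly connected union of hyperbolic equilibria $\xi_j\ne0$ and connections. Each $\xi_j$ lies on an axis fixed by $n-1$ of the reflections, with at most one node on each half-axis. Each connection runs from a saddle to a sink in a plane fixed by $n-2$ of the reflections. In particular, radial eigenvalues are negative. Transverse eigenvalues may have either sign.

For $n=4$ this covers the single cycles $B_2^+$, $B_3^-$, $C_4^-$ and the complete list [CL1, CL2] of simple networks built from them:
$$(B_2^+,B_2^+),\quad (B_3^-,B_3^-),\quad (B_3^-,C_4^-),\quad (B_3^-,B_3^-,C_4^-).$$

Let $\mathcal B_\delta$ be the set of points whose forward orbits stay within $\delta$ of $X$ and converge to $X$. The network is *predominantly asymptotically stable* (p.a.s.) if, for every $\delta>0$, the proportion of the $\varepsilon$-neighbourhood of $X$ lying in $\mathcal B_\delta$ tends to 1 as $\varepsilon\to0$. This is also called essential asymptotic stability.

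Let $\Sigma=\Sigma_{\varepsilon,\delta}$ be the corresponding proportion in the $\varepsilon$-ball about a point of a connection $e$. The local stability index [PA] is
$$\sigma(e)=\lim_{\delta\to0}\lim_{\varepsilon\to0}\frac{\log(1-\Sigma)}{\log\varepsilon}-\lim_{\delta\to0}\lim_{\varepsilon\to0}\frac{\log\Sigma}{\log\varepsilon},$$
with $\log0/\log\varepsilon=+\infty$.

The closest previous results are the following.

- **Cycles.** Their indices are computed in [PA, GC]. Podvigina [P1, P2] gave eigenvector criteria for a cycle, or a periodic itinerary, to attract a set of positive measure.
- **Networks in ℝ⁴.** Following Kirk–Silber [KS] and Brannath [B], Castro and Lohse [CL1] found the signs of the network indices for $(B_2^+,B_2^+)$ and for several parameter regions of $(B_3^-,B_3^-)$. They assume that each cycle attracts within its own hyperplane. They also showed that stability of the cycles does not determine stability of the network. Podvigina and Lohse [PL] settled type A networks, and refer to [CL1, PA] for the other types.
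- **Indices and stability.** When all indices exist and are nonzero, p.a.s. is equivalent to their positivity [L].
- **Itineraries.** Groothuizen Dijkema, Kirk and Postlethwaite [GKP] used projectivised transition matrices to exclude repeated switching near the three four-node networks, assuming negative globally transverse eigenvalues.
- **Undecidability.** Undecidability or noncomputability is known for stability of equilibria of polynomial fields [K, SLL], and for reachability and basin probabilities in replicator dynamics [AFP, H].

To my knowledge, there was no general formula for the indices of the four networks above, and no undecidability result for the stability of heteroclinic networks.

## 2. Results

We use the standard transition-matrix model, in the geometric form of [ADP].

Let $I(j)$ index the $n-1$ coordinates vanishing at $\xi_j$. Let $\lambda_j=(\lambda_{jk})_{k\in I(j)}$, where $\lambda_{jk}=g_k(\xi_j)$ are the nonradial eigenvalues. A *state* on a connection $e$ is a positive vector $y$ indexed by the $n-2$ coordinates vanishing on $e$.

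If $e$ ends at $\xi_j$, extend $y$ by zero to $I(j)$ and follow $y-\tau\lambda_j$, $\tau>0$, until some coordinate falls to zero. Suppose exactly one coordinate $k$ does so, and a connection $e'$ of $X$ leaves $\xi_j$ in direction $x_k$. Then the next state, on $e'$, is
$$M_{ee'}y=y-\frac{y_k}{\lambda_{jk}}\lambda_j .$$
Otherwise the orbit *dies*. The linear map $M_{ee'}$ is invertible, and the step goes to $e'$ exactly when $M_{ee'}y>0$. Vector inequalities are componentwise.

A closed walk is *stable* if its matrix product has a simple, strictly dominant eigenvalue $\mu>1$, with a positive eigenvector whose orbit follows the walk. An infinite walk $\omega$ is *good* if it ends by repeating a stable closed walk.

Let $P_\omega$ be the interior of the convex cone of states with itinerary $\omega$. A state is *captured* if it lies in $P_\omega$ for a good $\omega$. Write $\mathbf 1=(1,\dots,1)$ and
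$$J(y)=\sum_k(y_k-1),\qquad d(A)=\inf\{J(y):y\in A,\ y\ge\mathbf 1\}.$$
With $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$, define
$$S(e)=\sup\{d(P_\omega^c)-d(P_\omega):\ \omega\text{ is a good walk starting with }e\}.$$

For $n=4$, a nonempty $P_\omega$ is an interval $(a_\omega,b_\omega)$ of slopes. Put $h(t)=t-1$ for $t\ge1$ and $h(t)=1-1/t$ for $t\le1$. Then
$$S(e)=\sup_\omega\ \min\{h(b_\omega),-h(a_\omega)\}.\tag{1}$$

Let $M_{C,e}$ be the matrix product around a cycle $C$, starting at $e$. For a type B cycle it has the form $\begin{pmatrix}\rho&0\\ \nu&1\end{pmatrix}$, with the transverse coordinate last. The following condition, imposed for all $C$ and $e\in C$, excludes finitely many algebraic hypersurfaces.

**(G)** For type B, $\rho\ne1$ and $\nu\ne0$. For type C, the eigenvalues of $M_{C,e}$ differ from each other and from 1, and its off-diagonal entries are nonzero.

**Theorem 1.** *Let $n=4$ and assume (G).*

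1. *Every index exists and is given by (1). Only walks of the following form contribute: go to a connection common to all cycles, then follow $C_1^{\,a}C_2^{\,b}C^\infty$, with $a,b\ge0$ and $C$ a stable cycle.*
2. *Suppose also that $\mathbf 1$ is not an eigenvector of any $M_{C,e}$. Then $X$ is p.a.s. if and only if $\mathbf 1$ is captured on every connection. This is decided in finitely many steps.*

Section 6 writes out (1) for the Kirk–Silber network $(B_3^-,B_3^-)$.

**Theorem 2.** *In every dimension, if $S(e)\ge0$ then $\sigma(e)$ exists and equals $S(e)$. If $\mathbf 1$ is captured on every connection, then $X$ is p.a.s. If the orbit of $\mathbf 1$ from some connection dies, then $X$ is not p.a.s.*

We do not determine negative indices for $n>4$. The remaining results concern the cubic fields
$$\dot x_k=x_k\Big(1-|x|^2+\sum_{j\ne k}\lambda_{jk}x_j^2\Big).\tag{2}$$

**Theorem 3.** *There is a bounded segment of fields (2) on $\mathbb R^4$ with a Kirk–Silber network, along which all indices of both cycles are constant, while the network gains and loses p.a.s. infinitely often. In particular, the p.a.s. parameter set is not semialgebraic.*

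**Theorem 4.** *There are a dimension $n$ and fields $f_t=f_0+tf_1$, $t\in\mathbb N$, of the form (2) with integer coefficients, having networks $X_t$ with the same graph, such that $\{t:X_t\text{ is p.a.s.}\}$ is not recursive.*

## 3. Comparing the flow with the model

Through a point of each connection $e$ take a small flat transverse section $H_e$, meeting $X$ only at that point. Its coordinates are the $x_k$ that vanish on $e$ and a coordinate $z$ in the plane of $e$, with $z=0$ on $e$. Discard the null set where some of these $x_k$ vanish, and put $u_k=-\log x_k$.

For consecutive connections $e,e'$ and $M=M_{ee'}$, define the convex set
$$\Omega_{ee'}(R)=\{(u,z):\ |z|\le z_0,\ u\ge R\mathbf 1,\ Mu\ge R\mathbf 1\}.$$

**Lemma 5.** *There are $z_0,K>0$ and a function $\eta=\eta(R)\to0$ as $R\to\infty$ with the following properties.*

*(a) For large $R$, the flow carries $\Omega_{ee'}(R)$ to $H_{e'}$, with $|u'-Mu|\le K$ and $|z'|\le\eta$. The distance from $X$ during this passage tends to zero uniformly as $R\to\infty$ and $z\to0$.*

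*(b) Differences between two such passages satisfy*
$$|\Delta u'-M\Delta u|\le\eta|\Delta u|+K|\Delta z|,\qquad |\Delta z'|\le\eta(|\Delta u|+|\Delta z|).$$

*(c) For each $R$ there is $\delta(R)>0$ such that every point of $H_e$ whose forward orbit stays within $\delta(R)$ of $X$ lies in some $\Omega_{ee'}(R)$.*

*Proof.* Let $e$ enter $\xi=\xi_j$ in direction $x_i$, and write $\lambda=\lambda_j$. Let $r$ be the radial coordinate centred at $\xi$, with $\dot r=f_r$.

Choose a small box $N=\{|r|\le a,\ x_m\le a\ (m\in I(j))\}$, disjoint from the sections, in which $|g_m-\lambda_m|\le|\lambda_m|/2$ and $\partial_rf_r\le-\kappa<0$. By symmetry $\partial_{x_m}f_r(\xi)=0$, so the field points inward on the faces $|r|=a$.

For small $z_0$ and large $u$, the orbit enters $N$ after a fixed time. Each $x_m$ is then monotone at an exponential rate. The orbit therefore leaves at some time $T_1$ through a face $x_p=a$ with $\lambda_p>0$. Variation of constants for $r$ gives, after reducing $\kappa$,
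$$|x(t)-\xi|\le C\big(e^{-\kappa t}+e^{-\kappa(T_1-t)}\big).\tag{3}$$
Integrate $\dot u_m=-g_m$, using $u_i(0)=O(1)$ and $u_p(T_1)=O(1)$. With $u$ extended by zero, this gives
$$T_1=u_p/\lambda_p+O(1),\qquad u(T_1)=u-(u_p/\lambda_p)\lambda+O(1).\tag{4}$$

*(c)* Suppose the orbit stays close to $X$. Then it starts close to $e$, so $z$ is small and $u$ is large. Near $N$, the network consists of $\xi$ and its incident connections. Hence one of them leaves in direction $x_p$, and all the other $x_m(T_1)$ are small. Now apply (4).

*(a)* Let $e'$ leave in direction $x_k$. If $p\neq k$, then $(Mu)_p\ge R$ and (4) give $u_k(T_1)\le-R\lambda_k/\lambda_p+O(1)$. This is impossible for large $R$, so $p=k$.

As $R\to\infty$, we have $T_1\to\infty$ and $x_m(T_1)\to0$ for $m\ne k$. Any limit of exit points lies in the plane of $e'$ and has its whole backward orbit in $N$. It is therefore the point of $e'$ on the exit face. The orbit reaches $H_{e'}$ at a time $T=T_1+O(1)$. Now (3), (4) and continuous dependence prove (a).

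*(b)* Below, $o(1)$ is uniform as $R\to\infty$. Exponential monotonicity gives
$$\int_0^Tx_m=O(1),\qquad \int_0^{T/2}x_m=o(1)\ \ (m\ne i),\qquad \int_{T/2}^Tx_m=o(1)\ \ (m\ne k).$$

Let $(v,w)$ solve the variational equation in the coordinates $(u,r)$, and put $E=\sum x_m|v_m|$. Since $\partial_{u_m}=-x_m\partial_{x_m}$,
$$|\dot v|\le C(E+|w|),\qquad |\dot w-(\partial_rf_r)w|\le CE.$$
The time spent outside $N$ is bounded, so for $s\le t$,
$$|w(t)|\le Ce^{-\kappa(t-s)}|w(s)|+C\int_s^te^{-\kappa(t-t')}E(t')\,dt'.\tag{5}$$
Insert this in the bound for $\dot v$. Gronwall's inequality then gives
$$|v(t)-v(s)|+|w(t)|\le C|w(s)|+C\sum_m|v_m(s)|\int_s^tx_m.\tag{6}$$

Start with a unit tangent vector $(\hat u,\hat z)$ to $H_e$. Then $v_i(0)$ and $w(0)$ are $O(|\hat z|)$. By (6), $v$ is bounded and $v(T/2)=\hat u+O(|\hat z|)+o(1)$. By (3) and (5), $w(T/2)=o(1)$.

The velocity $(-g,f_r)$ also solves the variational equation, and equals $(-\lambda,0)+o(1)$ at $T/2$. Add the multiple of it that makes $v_k(T/2)=0$. This does not affect the derivative of the map between sections. At $T/2$ we now have
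$$v=M\hat u+O(|\hat z|)+o(1),\qquad v_k=0,\qquad w=o(1).$$
By (6), these quantities change by $o(1)$ up to time $T$.

The components $(v_k,w)$ in the plane of $e'$ are thus $o(1)$ at time $T$. Projection along the flow onto $H_{e'}$ is therefore an $o(1)$ correction, and the resulting $z'$-component is $o(1)$. Integrating along segments proves (b). ∎

Parts (a) and (c) imply *finite shadowing*. Fix a number of steps. If $\delta$ is small enough and a true orbit stays within $\delta$ of $X$, then the model orbit of its initial $u$ follows the same connections for that many steps, with bounded error. Indeed, the accumulated error is independent of $\delta$, while all true coordinates exceed $R$.

Next, a state is captured exactly when its orbit converges in direction to the eigenvector orbit of a stable closed walk. To see this, take the dominant eigencomponent at the start of the periodic part of a good walk $\omega$. It is a nonzero linear functional of the initial state and is nonnegative on states with itinerary $\omega$. Hence it is positive on $P_\omega$. Conversely, a small cone about the eigenvector is forward invariant, and following a finite itinerary is an open condition.

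**Lemma 6.** *Let $Q$ be a compact set of captured states on $e$, and let $\delta>0$. For all large $L$ and small $|z|$, the points $(u,z)$ with $u\in LQ$ lie in $\mathcal B_\delta$.*

*Proof.* The cones $P_\omega$ are open and disjoint, so we may assume $Q$ lies in one of them. Let $M$ be the matrix of its stable closed walk.

Using an adapted norm, choose a small closed cone about the dominant eigenvector whose nonzero vectors follow the walk and are mapped by $M$ into its interior. Any uniformly bounded perturbation of $M$ keeps large vectors in this cone. It also multiplies their dominant component by at least $(1+\mu)/2$.

After a fixed number of steps, the image of $Q$ lies in the interior of the cone. For large $L$ the true orbit enters the cone too, and stays there. Its $u$-coordinates on the sections are always at least $cL$ and tend to infinity. Apply Lemma 5(a). ∎

**Lemma 7.** *There is $\delta_0>0$ with the following property. If the orbit of $y$ dies, there are $c,K'>0$ such that, for all large $L$ and each $|z|\le z_0$, some $u$-ball of radius $c$ centred within $K'$ of $Ly$ misses $\mathcal B_{\delta_0}$.*

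*Proof.* Fix a large $R_1>\max\|M_{ee'}\|$ and put $\delta_0=\delta(R_1)$. Let $Ay$ be the last state of the orbit, where $A$ is the corresponding matrix product.

For large $L$ and fixed $z$, the corresponding true map is defined on any ball of fixed radius about $Ly$. Its $u$-component is $Au+E(u)$, where $E$ is uniformly bounded and uniformly Lipschitz. Brouwer's theorem solves $u=Ly-A^{-1}E(u)$ at bounded distance from $Ly$.

A ball of fixed radius about this solution is mapped into the unit ball about $LAy$. Every possible next matrix sends $Ay$ to a vector with a nonpositive coordinate. So that unit ball misses every $\Omega(R_1)$, and Lemma 5(c) applies. ∎

## 4. Proof of Theorem 2

By a flow box, we may replace the $\varepsilon$-ball by $\{|z|\le\varepsilon,\ x_k\le\varepsilon\}\subset H_e$. This changes $\Sigma$, $1-\Sigma$ and $\varepsilon$ only by bounded factors.

Moreover, $X$ is p.a.s. exactly when $\Sigma\to1$ for every connection and every $\delta$. Indeed, connections have finite length, so the $\varepsilon$-neighbourhood of $X$ has volume comparable to $\varepsilon^{n-1}$. Arcs of total length $\ell$ near the nodes contribute $O((\ell+\varepsilon)\varepsilon^{n-1})$. The rest is carried to the sections in bounded time.

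Put $L=\log(1/\varepsilon)$ and $y=u/L$. Normalised Lebesgue measure becomes
$$L^{n-2}e^{-LJ(y)}\,dy\qquad\text{on }\{y\ge\mathbf 1\}.$$
The complement of the compact set $Q_b=\{y\ge\mathbf 1:J(y)\le b\}$ has measure $\varepsilon^{b+o(1)}$.

Fix $\delta\le\delta_0$, and let $\mathcal G$ be the open cone of captured states on $e$. Then
$$\Sigma\ge\varepsilon^{d(\mathcal G)+o(1)},\qquad 1-\Sigma\le\varepsilon^{d(\mathcal G^c)+o(1)},\tag{7}$$
$$1-\Sigma\ge c_y\,\varepsilon^{J(y)}\qquad\text{if }y\ge\mathbf 1\text{ and its orbit dies}.\tag{8}$$
A lower bound with infinite exponent is vacuous. An upper bound with infinite exponent means decay faster than every power.

For the first bound in (7), apply Lemma 6 to a small ball about $(1+\theta)y$, where $y\in\mathcal G$ and $y\ge\mathbf 1$, and let $\theta\to0$. For the second, apply it to $Q_b$ with $b<d(\mathcal G^c)$. For (8), apply Lemma 7 with $L$ increased by a large constant, and integrate in $z$.

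Every state in $\partial\mathcal G$ is a limit of states whose orbits die. Otherwise all orbits from some ball about it would be infinite. Each step of the itinerary is locally constant, so connectedness would give a single itinerary on the ball. That itinerary is good, so the centre would be captured, a contradiction.

Suppose $\mathbf 1\in P_\omega$ with $\omega$ good. Then $S(e)=d(P_\omega^c)>0$. If this number is finite, it is attained on $\partial P_\omega\subset\partial\mathcal G$. In all cases it equals $d(\mathcal G^c)$. Approximating a minimiser, if there is one, by rescaled dying states, we obtain from (7) and (8) that $1-\Sigma=\varepsilon^{S(e)+o(1)}$. Thus $\Sigma\to1$ and $\sigma(e)=S(e)$.

If $\mathbf 1\notin\mathcal G$, then $S(e)=-d(\mathcal G)$. If this is zero, then $\mathbf 1\in\partial\mathcal G$. Both $\Sigma$ and $1-\Sigma$ are then $\varepsilon^{o(1)}$, so $\sigma(e)=0$.

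Finally, if the orbit of $\mathbf 1$ dies, (8) bounds $1-\Sigma$ away from zero. ∎

## 5. Proof of Theorem 1

### The map on slopes

Let $\varphi$ be the map induced by the model on slopes, as in [GKP]. Consider a passage through $\xi_j$ with incoming, outgoing and remaining directions $i,k,l$. It satisfies
$$\frac{y_l'}{y_i'}=\frac{\lambda_{jk}\,(y_l/y_k)-\lambda_{jl}}{|\lambda_{ji}|}.\tag{9}$$

With four reflections the graph has no 2-cycles, because a node cannot be both a saddle and a sink in one plane. It therefore embeds in the unique strongly connected tournament on four vertices. We list its edges with our choice of slope:

| edge | 12 | 23 | 31 | 24 | 41 | 34 |
|---|---|---|---|---|---|---|
| slope | $y_4/y_3$ | $y_4/y_1$ | $y_4/y_2$ | $y_1/y_3$ | $y_2/y_3$ | $y_2/y_1$ |

Its cycles are $124$, $1234$ and $123$, and all contain the edge $12$. By (9), every passage is an increasing function of the slope. Whenever the relevant edges are present:

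- At node 2, larger slopes take $23$ and smaller slopes take $24$.
- At node 3, larger slopes take $31$ and smaller slopes take $34$.
- On $41$, arrivals from $34$ lie above $|\lambda_{42}/\lambda_{43}|$, and arrivals from $24$ lie below it.
- On $12$, arrivals from $31$ lie above $|\lambda_{14}/\lambda_{13}|$, and arrivals from $41$ lie below it.

Hence $\varphi$ is injective, and the return map $F$ on the common connection is strictly increasing on its whole domain.

With three reflections there are two nodes and at most three connections. We may take a common connection in the $(x_1,x_2)$-plane. Use the slopes $y_4/y_3$, $y_4/y_2$, $y_2/y_3$ on the connections in the planes $(x_1,x_2)$, $(x_1,x_3)$, $(x_1,x_4)$, respectively. The same conclusions follow.

Each cycle $C$ gives a Möbius branch of $F$ on an open interval $D_C$, possibly empty. Orbits of $F$ are monotone, so they never return to an interval they have left. This proves the asserted form of the itineraries. It also shows that each infinite orbit converges to a fixed point of a branch in $\overline{D_C}\subset[0,\infty]$.

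Such a fixed point is a nonnegative eigenvector. The branch is increasing, so its matrix has positive determinant. By (G), its eigenvalues satisfy $\mu_+>\mu_->0$. Call the corresponding periodic orbit of slopes a *sink* if it belongs to $\mu_+$, and a *source* if it belongs to $\mu_-$.

By (G), these orbits have all their slopes in $(0,\infty)$, with one exception: the transverse axis of a type B cycle. In every case, all nearby positive states follow the cycle. For the exception this follows from (9). By injectivity, an orbit converging to a source lies on it from the start.

Call $C$ *weak* if it has type B with $\rho<1$, or type C with spectral radius below 1. Along a true orbit following a weak cycle forever, the returns satisfy $u_{m+1}=M_{C,e}u_m+O(1)$. Some coordinate is then eventually bounded by a constant independent of $\delta$. By Lemma 5(c), no such orbit stays within $\delta$ of $X$ when $\delta$ is small.

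If $C$ is not weak and has a source or a sink, then $\mu_+>1$. If it is not weak and has a sink, it is stable.

### Upper bound on the basin

**Lemma 8.** *For small $\delta$ there is a null set in $H_e$ with the following property. If points of $\mathcal B_\delta\cap H_e$ outside this set have $|u|\to\infty$ and slopes tending to $s\in(0,\infty)$, then $s$ is a limit of captured slopes.*

*Proof.* Measure distances between slopes by angle. Choose a neighbourhood $W$ of the sinks and neighbourhoods $V\subset V'$ of the sources, each consisting of small disjoint intervals, such that
$$\overline{\varphi(W)}\subset W,\qquad V\subset\varphi(V),\qquad \overline{\varphi(V)}\subset V'.$$
Choose them so that backward iterates on $V'$ are defined and converge uniformly to the sources. Let $s_0,s_1,\dots$ be the successive slopes of a true orbit in $\mathcal B_\delta$.

*Step 1: for small $\delta$, every $s_m\notin V$ is captured.*

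By injectivity, a model orbit starting outside $V$ never enters $V$. Its returns are monotone. By compactness, they move by at least a fixed amount while outside $V\cup W$. So there is $N$ such that every model orbit starting outside $V$ and surviving $N$ steps is then in $\varphi(W)$.

Take $\delta$ small enough for shadowing over $N$ steps. The model orbit of $s_m$ then reaches $\varphi(W)$, and the true orbit reaches the same interval of $W$. Its errors in angle are $O(1/R)$ per step, so it stays near that sink forever. The cycle is therefore not weak, and $s_m$ is captured.

*Step 2: the true orbits that remain in $V$ forever form a null set.*

Such an orbit follows a cycle that is not weak. Let $\ell_\pm$ be the eigencoordinates of its return matrix. The returns satisfy
$$\ell_\pm(u_{m+1})=\mu_\pm\ell_\pm(u_m)+O(1),\qquad \mu_+>\max(1,\mu_-).$$
If $\ell_+(u_m)$ were unbounded, it would grow like $\mu_+^m$, while $\ell_-(u_m)=o(\mu_+^m)$. The slopes would then leave the neighbourhood of the source. So $\ell_+(u_m)$ is bounded.

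The estimates of Lemma 5(b) keep their form under composition around the cycle. For small $\delta$, and hence small $\eta$, they show that the cone
$$|\ell_-(\Delta u)|\le|\ell_+(\Delta u)|,\qquad |\Delta z|\le\sqrt\eta\,|\ell_+(\Delta u)|$$
is invariant. Within it, $|\ell_+(\Delta u)|$ grows by a factor of at least $\mu_+-O(\sqrt\eta)>1$ per return.

Thus each line with $\ell_-$ and $z$ constant contains at most one initial point of such an orbit. Fubini's theorem proves the claim.

*Step 3.* Discard this null set. For each point in the given sequence, let $m$ be the first index with $s_m\notin V$. By Step 1, $s_m$ is captured. So is $\tilde s=\varphi^{-m}(s_m)$, which is defined because $s_m\in V'$ when $m>0$.

If $m$ is constant along a subsequence, the accumulated error in $u$ is bounded. Since $|u|\to\infty$, we get $\tilde s\to s$.

Otherwise $m\to\infty$. Passing to the limit at each fixed time shows that the model orbit of $s$ stays in $\overline V$, so $s$ lies on a source. Uniform convergence of backward iterates again gives $\tilde s\to s$. ∎

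By Theorem 2, only the case $S(e)=-d(\mathcal G)<0$ remains. For $b<d(\mathcal G)$, the compact set $Q_b$ misses $\overline{\mathcal G}$. By Lemma 8, for large $L$ the points of $\mathcal B_\delta$ with $u\in LQ_b$ form a null set. Hence $\Sigma\le\varepsilon^{b+o(1)}$. Together with (7), this gives $\sigma(e)=-d(\mathcal G)$ and proves part 1.

For part 2, the state $\mathbf 1$ lies on no source. After finitely many steps its orbit dies or enters an invariant interval around a sink.

- If it dies, $X$ is not p.a.s., by Theorem 2.
- If the sink belongs to a weak cycle, no state near $\mathbf 1$ is captured. Then $\sigma(e)<0$ and $X$ is not p.a.s.
- Otherwise $\mathbf 1$ is captured.

If the last case holds on every connection, $X$ is p.a.s. by Theorem 2. ∎

## 6. The Kirk–Silber network and Theorem 3

As in [CL1], write $\lambda_{jk}=e_{jk}$ along connections and $\lambda_{jk}=-c_{jk}$ otherwise. Both $c_{34}$ and $c_{43}$ may have either sign. For $\{k,l\}=\{3,4\}$, let $C_k$ be the cycle $12k$ and put
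$$\rho_k=\frac{c_{21}c_{k2}c_{1k}}{e_{2k}e_{k1}e_{12}},\qquad 
\nu_k=-\frac{e_{2l}}{e_{2k}}+\frac{c_{21}c_{kl}}{e_{2k}e_{k1}}+\frac{c_{21}c_{k2}c_{1l}}{e_{2k}e_{k1}e_{12}},$$
$$\alpha_k=\frac{e_{2l}}{e_{2k}}+\frac{c_{21}\max(0,-c_{kl})}{e_{2k}e_{k1}},\qquad \beta_k=\frac1{\alpha_k},\qquad A_k(s)=\rho_ks-\nu_k.$$

By (9), in the coordinate $s=y_l/y_k$ on $12$, the return around $C_k$ is $A_k^{-1}$, with domain $s>\alpha_k$. So $C_k$ is stable exactly when $\rho_k>1$ and $\nu_k>(\rho_k-1)\alpha_k$.

Suppose $C_l$ is stable. The itinerary $C_l^\infty$ occupies the interval $(0,\beta_l)$, and $\beta_l\le\alpha_k$. The itineraries $C_k^{m+1}C_l^\infty$ occur exactly when $A_k\beta_l>\alpha_k$. They then occupy the intervals $(A_k^m\alpha_k,A_k^{m+1}\beta_l)$.

Under (G), therefore, **$\sigma(12)$ is the supremum, over stable cycles $C_l$, of the numbers**
$$h(\beta_l)\qquad\text{and, if }A_k\beta_l>\alpha_k,\qquad \min\{h(A_k^{m+1}\beta_l),\,-h(A_k^m\alpha_k)\}\quad(m\ge0).$$
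The other four indices are obtained by pulling these intervals back through (9) and using (1).

**Realisation.** We use the standard construction (2); compare [AP]. The unit coordinate vectors are equilibria, with radial eigenvalue $-2$ and other eigenvalues $\lambda_{jk}$.

Suppose $\lambda_{jk}>0>\lambda_{kj}$. Orbits in the open $(x_j,x_k)$-quadrant are bounded and stay away from the origin, and
$$\frac{d}{dt}\log\frac{x_k}{x_j}=\lambda_{jk}x_j^2-\lambda_{kj}x_k^2>0.$$
They therefore converge to $\xi_k$, which gives the saddle–sink connection $j\to k$.

**Proof of Theorem 3.** For $t>1$ close to 1, take $X=C_3\cup C_4$ and
$$(\lambda_{jk})=\begin{pmatrix}0&1&-8&-1\\-2&0&30&15\\2&-2t&0&1\\1&-15&-1&0\end{pmatrix}.$$

Here $\rho_4=\alpha_4=2$ and $\nu_4>14$, so $C_4$ is stable. Its own indices on $12,24,41$ are $-1,+\infty,+\infty$. Since $\rho_3=8t/15<1$, all indices of $C_3$ are $-\infty$.

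On $12$ use the slope $y_4/y_3$. By (9), the state $\mathbf 1$ on each of the other four connections reaches $12$ with slope at most $1/4<\beta_4=1/2$. These four states are captured.

For $C_3$ we have $\alpha_3=8/15$ and
$$A_3(s)=p-\rho_3(p-s),\qquad p=\frac{8-t}{15-8t}>1.$$
Define $\theta(t)$ and $\gamma(t)$ by
$$p-1=\rho_3^{\theta}(p-\alpha_3),\qquad p-\beta_4=\rho_3^{-\gamma}(p-\alpha_3).$$

If $m<\theta<m+1-\gamma$ for an integer $m\ge0$, then $1\in(A_3^m\alpha_3,A_3^{m+1}\beta_4)$. The state $\mathbf 1$ on $12$ is captured, so $X$ is p.a.s. by Theorem 2.

If $m+1-\gamma<\theta<m+1$, its orbit lands in $(\beta_4,\alpha_3)$ after $m+1$ turns and then dies. So $X$ is not p.a.s.

As $t\downarrow1$, the continuous function $\theta$ tends to infinity, while $\gamma\to\log(15/14)/\log(15/8)\in(0,1)$. The two cases therefore alternate infinitely often. A semialgebraic subset of a line has only finitely many components. ∎

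## 7. Proof of Theorem 4

A counter machine has finitely many control states and counters $m_i\in\mathbb N$. An instruction leads from one control state to another. It either tests $m_i=0$, tests $m_i>0$, or adds $\Delta\in\{-1,0,1\}$ to a counter. The machine is *deterministic and reversible* if any two distinct instructions with the same source, or with the same target, are the two tests of one counter.

Morita [M] proved that every deterministic counter machine can be simulated by a deterministic reversible one with additional counters, initially zero. Fix recursively enumerable, recursively inseparable sets $U_+,U_-\subset\mathbb N$. There is thus such a machine which, on input $(t,0,\dots,0)$, halts in a state $q_\pm$ whenever $t\in U_\pm$.

We may assume that no instruction enters the initial state. To arrange this, take a fresh counter. Let a new initial state test it for zero, and let the old initial state test it for positivity. Merge these two tests, increment the counter, and continue with the old instructions. We also delete control states that are unreachable in the control graph.

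### The graph

Replace each control state by a directed path of three edges. Replace each instruction $q\to q'$ by a path of three edges from the last node of $q$ to the first node of $q'$. Call these the *machine* nodes and edges. Let $o$ be the first node of the initial state, and let $j_\pm$ be the last node of $q_\pm$.

Add nodes $g_+,g_-,a,b,c$ and edges
$$g_\pm\to a,\qquad a\to b\to c\to a,\qquad c\to o.$$
Let $n$ be the total number of nodes. Each machine node other than $o$ will also receive an edge to one of $g_\pm$.

At each fork or merge of the machine graph, order the three incident edges as a *triple* $(e_1,e_2,e_3)$:

- At a fork: incoming edge, zero-test edge, positive-test edge.
- At a merge: positive-test edge, zero-test edge, outgoing edge.

Different triples have no node in common. Give $e_r$ the weight $w(e_r)=r$. Give all remaining machine edges distinct integer weights $w(e)\ge4$. Fix an integer $B>2\max w$. A large integer $\Lambda$ will be chosen below.

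### Encoding configurations

For a machine edge $e$, define $Y(e)\in\mathbb Z^n$ as follows. Its entries at $g_\pm$ are $\Lambda(B\pm w(e))$. Its entries at the endpoints of $e$ are zero. All other entries equal $w(e)$, except for these entries in a triple:

| coordinate | $Y(e_1)$ | $Y(e_2)$ | $Y(e_3)$ |
|---|---|---|---|
| outer endpoint of $e_1$ | 0 | 1 | 2 |
| outer endpoint of $e_2$, at a fork | 1 | 0 | −1 |
| outer endpoint of $e_2$, at a merge | −1 | 0 | 1 |
| outer endpoint of $e_3$ | 2 | 1 | 0 |

Thus $Y(e_2)$ is the midpoint of $Y(e_1)$ and $Y(e_3)$.

Let $\chi_i$ be the indicator vector of the inner nodes of all paths testing $m_i=0$. Put
$$Y(e,m)=Y(e)+B\sum_im_i\chi_i.$$
Suppose $m$ satisfies the test, if any, on the path containing $e$. Then $Y(e,m)$ vanishes at the endpoints of $e$ and is positive elsewhere. Indeed, an entry $-1$ occurs only on a positive-test edge, where $Bm_i\ge B$ is added to it. So $Y(e,m)$ is a state on $e$.

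### The eigenvalues

Define the rows $\lambda_j$, each with diagonal entry zero, as follows.

1. At a fork or merge, $\lambda_j=Y(e_1)-Y(e_2)$.
2. At a node with one incoming machine edge $e$ and one outgoing machine edge $e'$, put $\lambda_j=Y(e)-Y(e')$. At the first inner node of an instruction adding $\Delta$ to $m_i$, also subtract $B\Delta\chi_i$.
3. At $o$, with outgoing edge $e'$, put $\lambda_o=\mathbf 1_{co}-Y(e',(t,0,\dots,0))$. Here $\mathbf 1_{co}$ is zero at $c,o$ and one elsewhere.
4. At $j_-$, the entry at $g_-$ is $\Lambda$ and the entry at $a$ is 1. At every other terminal machine node, the entry at $g_+$ is $\Lambda$. All remaining off-diagonal entries in these rows are $-1$.
5. Put $\lambda_{g_\pm a}=\lambda_{ab}=\lambda_{bc}=\lambda_{co}=1$ and $\lambda_{ca}=2$. All remaining off-diagonal entries in these five rows are $-2$.

Only the row in rule 3 depends on $t$, and it does so affinely.

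All off-diagonal entries are nonzero. For rule 2, one of $e,e'$ lies outside the triples and has its own weight of at least 4, and a term $\pm B$ is too large to cancel. The other cases are immediate.

In rules 1 and 2, the entries at $g_+$ and $g_-$ are opposite nonzero multiples of $\Lambda$. The other entries do not depend on $\Lambda$. Choose $\Lambda>1$ larger than all of those. Every machine row other than $\lambda_o$ then has a unique largest entry, at $g_+$ or $g_-$. Add the edge to that node.

The resulting graph is strongly connected, and $\lambda_{jk}>0>\lambda_{kj}$ on each edge $j\to k$. By Section 6, the field (2) has these connections. Let $X_t$ be the network they form. Positive eigenvalues in other directions are transverse to $X_t$.

### The connections other than $c\to o$

Every state on an edge entering $g_\pm$, $a$ or $b$ reaches $b\to c$ with $y_a<y_o$. It then takes $c\to a$, and so follows the cycle $abc$ forever. The return map on $c\to a$ is
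$$y_b'=4y_b,\qquad y_o'=y_o+4y_b,\qquad y_l'=y_l+10y_b\quad\text{for the other }l.$$
Its simple dominant eigenvalue 4 has a positive eigenvector. So all these states are captured.

The state $\mathbf 1$ on $b\to c$ also takes $c\to a$. The state $\mathbf 1$ on an edge entering a machine node other than $o$ leaves in the direction of the largest eigenvalue, and hence goes to $g_+$ or $g_-$. Therefore $\mathbf 1$ is captured on every connection except possibly $c\to o$.

### The connection $c\to o$

Suppose states $y,y'$ on consecutive edges at $j$ satisfy $y'=y-\tau\lambda_j$ with $\tau>0$. Then $y'$ is the model successor of $y$, because no coordinate falls to zero earlier on the segment.

By rule 3, the state $\mathbf 1$ on $c\to o$ therefore moves to the encoding of the input $t$. By rules 1 and 2, its orbit then follows the computation exactly, through the states $Y(e,m)$. Each passage has $\tau=1$, except that a passage from $e_1$ to $e_3$ has $\tau=2$.

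If $t\in U_+$, the orbit reaches $j_+$, goes to $g_+$, and is captured. By Theorem 2, $X_t$ is p.a.s.

If $t\in U_-$, it reaches $j_-$ along an edge $e$. Coordinate $a$ falls to zero at time $w(e)$, before coordinate $g_-$ does at time $B-w(e)$. The network has no edge $j_-\to a$, so the orbit dies. By Theorem 2, $X_t$ is not p.a.s.

Thus $\{t:X_t\text{ is p.a.s.}\}$ separates $U_+$ from $U_-$, and is not recursive. ∎

## References

- [ADP] H. N. Alishah, P. Duarte, T. Peixe, Asymptotic Poincaré maps along the edges of polytopes, *Nonlinearity* 33 (2020).
- [AFP] G. Andrade, R. Frongillo, G. Piliouras, No-regret learning in games is Turing complete, *Proc. ACM EC* (2023).
- [AP] P. Ashwin, C. Postlethwaite, On designing heteroclinic networks from graphs, *Physica D* 265 (2013).
- [B] W. Brannath, Heteroclinic networks on the tetrahedron, *Nonlinearity* 7 (1994), 1367–1384.
- [CL1] S. Castro, A. Lohse, Stability in simple heteroclinic networks in ℝ⁴, *Dyn. Syst.* 29 (2014), 451–481.
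- [CL2] S. Castro, A. Lohse, Construction of heteroclinic networks in ℝ⁴, *Nonlinearity* 29 (2016), 3677–3695.
- [GC] L. Garrido-da-Silva, S. Castro, Stability of quasi-simple heteroclinic cycles, *Dyn. Syst.* 34 (2019), 14–39.
- [GKP] D. Groothuizen Dijkema, V. Kirk, C. Postlethwaite, Analysis of dynamics near heteroclinic networks in ℝ⁴ with a projected map, arXiv:2410.21486.
- [H] D. Hirota, When basin probabilities become noncomputable in replicator dynamics, arXiv:2612.02944.
- [K] M. Korda, Lyapunov stability of polynomial vector fields is undecidable, arXiv:2609.22058.
- [KS] V. Kirk, M. Silber, A competition between heteroclinic cycles, *Nonlinearity* 7 (1994), 1605–1621.
- [L] A. Lohse, Stability of heteroclinic cycles in transverse bifurcations, *Physica D* 310 (2015), 95–103.
- [M] K. Morita, Universality of a reversible two-counter machine, *Theoret. Comput. Sci.* 168 (1996), 303–320.
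- [P1] O. Podvigina, Stability and bifurcations of heteroclinic cycles of type Z, *Nonlinearity* 25 (2012), 1887–1917.
- [P2] O. Podvigina, Behaviour of trajectories near a two-cycle heteroclinic network, *Dyn. Syst.* 38 (2023).
- [PA] O. Podvigina, P. Ashwin, On local attraction properties and a stability index for heteroclinic connections, *Nonlinearity* 24 (2011), 887–929.
- [PL] O. Podvigina, A. Lohse, Simple heteroclinic networks in ℝ⁴, arXiv:1802.05232.
- [SLL] I. Shevchenko, J. Liu, X. Liu, Global asymptotic stability of homogeneous polynomial vector fields is undecidable, arXiv:2610.12434.
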